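\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R} \def\Z{\mathbb Z}
\def\AA{\mathcal A} \def\CC{\mathcal C} \def\TT{\mathcal T}

\title{Ordering closed hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two conditions on a group action on the line under which the associated Dehornoy structure extends to a positive cone that is finitely generated as a semigroup.
We then construct such actions for the fundamental groups of infinitely many closed hyperbolic $3$-manifolds.
These manifolds are non-orientable and fiber over the circle with fiber of genus two.
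In particular, the fundamental group of a closed hyperbolic $3$-manifold can have an isolated left-order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{positive cone} of a group $G$ is a subsemigroup $Q$ for which $Q$, $Q^{-1}$ and $\{1\}$ partition $G$.
Positive cones correspond to left-orders, through the rule $g<g' \Leftrightarrow g^{-1}g' \in Q$.
If $Q$ is finitely generated as a semigroup, then no other positive cone contains its generators, so its order is an isolated point in the space of left-orders of $G$.

The best known example comes from braids.
Dehornoy \cite{Deh94} split the braid group into the braids that are positive in the first generator, their inverses, and the subgroup generated by the remaining generators.
Arcis--Paris \cite{ArcPar} turned this trichotomy into the notion of a \emph{Dehornoy structure}, and obtained such structures on Garside groups by measuring elements against the powers of a central Garside element.
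A Dehornoy structure can be completed by any order on the subgroup.
Dubrovina--Dubrovin \cite{DubDub} had found that, for braids, a suitable completion has a finitely generated cone.

Further finitely generated cones, among them cones of the torus knot groups, are due to Navas \cite{Nav11}, Ito \cite{Ito} and Dehornoy \cite{Deh14}; see also the survey \cite{Nav18}.
Malicet--Mann--Rivas--Triestino \cite{MMRT} proved that $F_n \times \Z$ has an isolated left-order exactly when $n$ is even, and Su \cite{Su26} constructed finitely generated cones in that case.

For surfaces and hyperbolic manifolds the literature points the other way.
Hyperbolic surface groups have no isolated left-order (Alonso--Brum--Rivas \cite{ABR}), and non-abelian limit groups have no finitely generated cone (Alonso--Antol\'in--Brum--Rivas \cite{AABR}).
Calegari \cite{Cal} showed that a positive cone of a closed hyperbolic $3$-manifold group cannot be represented by a regular language of geodesics, and Su \cite{Su20} extended this to quasi-geodesics in acylindrically hyperbolic groups.
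The group of a fibered hyperbolic $3$-manifold does have cones that are connected in the Cayley graph, but they are necessarily very distorted \cite{AABR}.
These results leave open whether a closed hyperbolic $3$-manifold group can have a finitely generated cone, or even an isolated left-order.
We answer both questions.

\begin{thm}\label{main}
There are infinitely many closed hyperbolic $3$-manifolds whose fundamental group has a finitely generated positive cone, and hence an isolated left-order.
\end{thm}

Our manifolds are non-orientable.
We do not know whether there is an orientable example.

We produce a Dehornoy structure, in the sense of \cite{ArcPar}, relative to a subgroup, and reduce what we need from it to two conditions.
Here the subgroup is cyclic and the group has no center.
The stable letter of a fibration will act on the line as a translation.

In Section \ref{Sec2} we describe the manifolds and collect the classical facts that we use.
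Section \ref{Sec3} contains the two conditions and the proof that they give a finitely generated cone (Theorem \ref{crit}).
The choice of sign on the subgroup is that of \cite{DubDub,Nav11,Ito}.
In Section \ref{Sec4} we construct an action on the line for the mapping torus of a reflection of the surface of genus two (Theorem \ref{model}).
This section uses ping-pong with a single orbit of gaps, as in \cite{MMRT}, and a Markov map in the manner of Bowen--Series \cite{BowSer}.
In Section \ref{Sec5} we change the monodromy into a pseudo-Anosov one without changing the orbits (Theorem \ref{action}).
The elementary step is a bending deformation of the kind used by Mann--Wolff \cite{ManWol}, performed on one side of a fixed point.
It is an analogue of the surgeries of Goodman \cite{Goo} and Fried \cite{Fri} on Anosov flows.
In Section \ref{Sec6} we check the two conditions (Theorem \ref{final}).

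\section{Preliminaries}\label{Sec2}

All actions on $\R$ are by increasing homeomorphisms.
A fixed point $q$ of $g$ is \emph{attracting} if, for $p$ close to $q$, we have $gp>p$ when $p<q$ and $gp<p$ when $p>q$.

Let $H \subset \R^2$ be the hexagon with successive vertices
\[
(\tfrac13,-\tfrac13),\ (\tfrac23,\tfrac13),\ (\tfrac13,\tfrac23),\ (-\tfrac13,\tfrac13),\ (-\tfrac23,-\tfrac13),\ (-\tfrac13,-\tfrac23)\,.
\]
Starting from the first vertex, call its sides $\alpha^+,\mu^+,\beta^+,\alpha^-,\mu^-,\beta^-$.
Gluing opposite sides by translations gives the torus $\R^2/\Z^2$, in which $\mu^\pm$ becomes an arc $\mu$ joining the points $\pm(\frac13,-\frac13)$.
Gluing only $\alpha^+$ to $\alpha^-$ and $\beta^+$ to $\beta^-$ gives a one-holed torus $T$.
Let $S$ be obtained from two copies of $T$ by gluing the side $\mu^+$ of each copy to the side $\mu^-$ of the other by a translation.
This is a flat surface of genus two.
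It is the double cover of the torus, branched at the ends of $\mu$, defined by the intersection number with $\mu$ modulo $2$.
Its base point is the center of the first hexagon, and we set $\pi=\pi_1(S)$.

Consider the matrix
\[
L=\begin{pmatrix} -16 & 13\\ -27 & 22\end{pmatrix}.
\]
It has determinant $-1$ and eigenvalues $3\pm\sqrt{10}$.
Its eigenlines have slopes $(19\pm\sqrt{10})/13$, and both slopes lie in $(\frac12,2)$.
Moreover, $(L-I)(\frac13,-\frac13)=(-10,-16)$ lies in $2\Z^2$.
So $L$ fixes the ends of $\mu$, and the closed curve formed by $\mu$ and $L\mu$ is null-homologous modulo $2$.
Hence $L$ lifts to an affine homeomorphism of $S$ fixing the base point.

From now on $f$ denotes a positive odd power of this lift, $\varphi$ is the automorphism of $\pi$ induced by $f$, and
\[
G_f=\pi\rtimes\langle t\rangle\,,\qquad tgt^{-1}=\varphi(g)\,.
\]

\begin{lem}\label{hyp}
The group $G_f$ is the fundamental group of a closed non-orientable hyperbolic $3$-manifold.
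Different powers give different manifolds.
\end{lem}

\begin{proof}
The map $f$ reverses the orientation and $f^2$ is pseudo-Anosov.
By Thurston's theorem (see \cite{Ota}) the mapping torus of $f^2$ is hyperbolic.
So $G_f$ is torsion-free and contains a cocompact lattice of $\mathrm{Isom}(\mathbb H^3)$ with index $2$.
By Mostow rigidity $G_f$ is itself such a lattice.
The quotient is homotopy equivalent to the mapping torus of $f$, hence non-orientable, and its volume is proportional to the chosen exponent.
\end{proof}

The formula $(x,y)\mapsto(-y,-x)$, combined with the exchange of the two hexagons, defines a reflection of $S$ in the curve $\partial T$.
Thus $S$ is the double of $T$.
The group $F=\pi_1(T)$ is free on the loops $a$ and $b$ that leave $H$ through $\alpha^+$ and $\beta^+$, and the boundary curve is $c=bab^{-1}a^{-1}$.
Set
\[
\Gamma=\langle a,b,h \mid hc=ch,\ h^2a=ah^2,\ h^2b=bh^2\rangle\,,\quad \bar\Gamma=\Gamma/\langle h^2\rangle\,,\quad h'=(ab)^{-1}h(ab)\,.
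\]
The group $\bar\Gamma$ consists of the lifts of the identity and of the reflection to the universal cover $\tilde S$.
It has $H$ as a fundamental domain.
The tiles adjacent to $H$ along $\alpha^\pm$, $\beta^\pm$, $\mu^+$, $\mu^-$ are $a^{\pm1}H$, $b^{\pm1}H$, $hH$, $h'H$, respectively.
Let $\epsilon:\Gamma\to\Z$ be the exponent sum of $h$.
Its kernel maps isomorphically onto the deck group, and we identify it with $\pi$.
So $\Gamma=\pi\rtimes\langle h\rangle$, where $h$ acts on $\pi$ by an orientation-reversing involution $\sigma$.

We set
\[
e_1=ab\,,\quad e_2=a\,,\quad e_3=h^{-1}h'\,,\quad e_4=\sigma(a)\,,\quad e_5=\sigma(ab)\,.
\]
The element $e_3$ is represented by the double of an arc of $H$ from $\mu^-$ to $\mu^+$, and $\sigma(e_3)=e_3^{-1}$.
This arc meets the curve $a$ once and misses the curve $ab$.
So the conjugacy classes of $e_1,\dots,e_5$ are represented by a \emph{chain} of simple closed curves: consecutive curves meet once, and the others are disjoint.
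We choose the curves away from the base point.

\begin{thm}[Dehn--Nielsen--Baer, Humphries; see {\cite[Chapters 4 and 8]{FarMar}}]\label{hum}
The group of orientation-preserving automorphisms of $\pi$ is generated by the automorphisms induced by the Dehn twists along a chain of five curves avoiding the base point.
\end{thm}

We end with the standard description of $F$ as a Schottky group.
A hyperbolic metric on $T$ with geodesic boundary gives an action of $F$ on a circle.
The limit set $\Lambda$ is identified with the set of ends of the Cayley tree of $F$.
The components of its complement, called \emph{gaps}, have disjoint closures.
If $\ell$ denotes the axis of $c$ in the Cayley tree, then the pairs of endpoints of gaps are the pairs of ends of the lines $w\ell$, $w\in F$.

Lift $a$ and $b$ to homeomorphisms of $\R$ having fixed points, and let $z$ be the deck translation to the right.
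Define $u_n$ for $n\in\Z$ by $u_0=b$, $u_1=a^{-1}$ and $u_{n+2}=u_n^{-1}$.
For one of its two orientations, the line is a union of consecutive intervals
\[
\dots,\ J_n,\ D_n,\ J_{n+1},\ D_{n+1},\ \dots\qquad (zJ_n=J_{n+4},\ zD_n=D_{n+4})\,,
\]
where $J_n$ is a lift of a gap and $D_n$ is a lift of the closed arc spanned by the ends that begin with $u_n$.
We have
\begin{equation}\label{pp}
u_n(J_{n-1})=J_n\,,\qquad u_n(D_{n-1}\cup J_n\cup D_n\cup J_{n+1}\cup D_{n+1})=D_n\,.
\end{equation}
In particular, $c=u_4u_3u_2u_1$ maps $J_0$ onto $J_4$, and $J_0$ corresponds to the line $\ell$.

\section{Finitely generated cones from Dehornoy structures}\label{Sec3}

The following are the three axioms of Arcis--Paris \cite{ArcPar}, stated for an arbitrary group.

\begin{defin}
A \emph{Dehornoy structure} on a group $G$ consists of a subgroup $G_1$ and a subset $P$ with $PP\subset P$, $G_1PG_1\subset P$ and $G=P\sqcup P^{-1}\sqcup G_1$.
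\end{defin}

The union of $P$ with any positive cone of $G_1$ is then a positive cone of $G$.
An action of $G$ on $\R$ gives a Dehornoy structure, where $G_1$ is the stabilizer of $0$ and $P=\{g\in G\mid g0>0\}$.

\begin{defin}
The action satisfies \emph{Condition A} if there is a set of pairs $p<p'$ of points of the orbit $G0$, called \emph{steps}, such that:
\begin{itemize}
\item[(a)] the steps form finitely many $G$-orbits;
\item[(b)] any two points of $G0$ are the ends of a finite increasing sequence whose consecutive terms form steps.
\end{itemize}
It satisfies \emph{Condition B} if $G0$ is dense and $G_1$ is generated by an element $d$ such that $dp>p$ for all $p\neq0$ close to $0$.
\end{defin}

\begin{thm}\label{crit}
Under Condition A and Condition B, the positive cone $Q=P\cup\{d^{-k}\mid k\ge1\}$ is finitely generated.
\end{thm}

\begin{proof}
Let $\Sigma$ be a finite subset of $P$ such that every step is a translate of some $(0,s0)$ with $s\in\Sigma$.
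If $(g0,g'0)$ is a step, then $g^{-1}g'\in G_1\Sigma G_1$.
So, by Condition A, the set $G_1\Sigma G_1$ generates the semigroup $P$.

By Condition B we can choose $u,v\in G$ with $v0<0<uo$, where $o=0$, and with $u0$ and $v0$ so close to $0$ that $du0>u0$, $dv0>v0$, and $u0<sv0$ for all $s\in\Sigma$.
Then the elements
\[
d^{-1},\quad u,\quad v^{-1},\quad u^{-1}du,\quad v^{-1}dv,\quad u^{-1}sv\ \ (s\in\Sigma)
\]
lie in $Q$.
Let $Q'$ be the semigroup that they generate.
For $k\ge0$ we have $d^ku=u(u^{-1}du)^k$ and $v^{-1}d^k=(v^{-1}dv)^kv^{-1}$.
Since $d^{-1}\in Q'$, it follows that $G_1u$ and $v^{-1}G_1$ are contained in $Q'$.
Hence so is $G_1sG_1=(G_1u)(u^{-1}sv)(v^{-1}G_1)$ for every $s\in\Sigma$, and $Q'=Q$.
\end{proof}

\section{The mapping torus of the reflection}\label{Sec4}

This section proves the following.

\begin{thm}\label{model}
There is an action of $\Gamma$ on $\R$ with $hp=p+1$ which has the following properties.
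\begin{itemize}
\item[(1)]
The orbit $\AA=\Gamma0$ is dense.
The stabilizer of $0$ is generated by $\delta=h^2c^{-1}$, and $\delta p>p$ for all $p\notin\Z$.
\item[(2)]
There is a $\Gamma$-invariant set $\CC$, disjoint from $\AA$, such that each $q\in\CC$ is an attracting fixed point of a generator of its stabilizer in $\pi$, this stabilizer being cyclic.
Each $e_i$ fixes a point of $\CC$, and each $\pi$-orbit in $\CC$ contains a point fixed by some $e_i$.
\item[(3)]
There is a nonempty closed discrete set $V\subset\AA$ with $V+2=V$, and for each component $I$ of $\R\setminus V$ an element $\gamma_I\in\pi\cup\{h\}$, with $\gamma_I(\partial I)\subset V$ and $\gamma_{I+2}=\gamma_I$.
Under the map $E:\R\setminus V\to\R$ equal to $\gamma_I$ on $I$, every point of $\AA$ reaches $V$, and every point of $\CC$ has a finite forward orbit modulo $2$.
\item[(4)]
There is a finite set $Y_0\subset\pi$ such that, for each $g\in\pi$, there is a number $N$ as follows.
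Every $\varphi^n(g)$, $n\in\Z$, is a product $y_k\cdots y_1$ of elements of $Y_0$ such that, for each $v=y_i\cdots y_1$, both $v$ and $\varphi^{-1}(v)$ move every point by at most $N$.
\end{itemize}
\end{thm}

We begin with the construction, starting from the Schottky action of $F$ on $\R$.
Let $K$ be the open interval between $J_0$ and $J_4$, and set $\delta=zc^{-1}$.
This homeomorphism preserves $J_0$ and $K$ and has no fixed point in them.
By \eqref{pp} we have $c(D_0)\subsetneq D_4$, so $\delta$ moves the points of $K$ to the right.

The map $b:J_3\to J_4$ occurs exactly once in the composition $c:J_0\to J_4$.
We change this map, and its conjugates by the powers of $z$, so that $\delta$ also moves the points of $J_0$ to the right.
The action on $\Lambda$ is unchanged.
So \eqref{pp} remains true and $\delta$ still moves the points of $K$ to the right.

There is now an increasing homeomorphism $h_0:J_0\to K$ commuting with $\delta$.
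Let $h$ be the homeomorphism of $\R$ that commutes with $z$, equals $h_0$ on $J_0$, and equals $zh_0^{-1}$ on $K$.
Then $h^2=z$ and $h$ commutes with $\delta$, hence with $c$.
This defines an action of $\Gamma$.

Let $\AA$ be the orbit of the common endpoint of $J_0$ and $K$.
It contains the endpoints of all lifts of gaps, so it meets $K$ and $J_0=h^{-1}K$.
Applying powers of $\delta$, we see that each point of $\AA$ is a limit of points of $\AA$ from both sides.
The same then holds for each point above $\Lambda$.
We collapse the closure of each component of $\R\setminus\overline{\AA}$ to a point.
This affects none of the properties above and makes $\AA$ dense.
Finally, we choose the coordinate so that $J_0=(-1,0)$ and $hp=p+1$.

The group $\bar\Gamma$ acts on the circle $\R/2\Z$, where we keep the notation $J_n$ for the images of these intervals.
We have $\bar\Gamma=F*_{\langle c\rangle}(\langle c\rangle\times\Z/2)$.
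So the graph $\TT$ whose vertices are the cosets $gF$, with an edge between $gF$ and $ghF$, is a tree.
Since $\langle c\rangle$ is malnormal in $F$, only the identity fixes two adjacent edges pointwise.

Let $p$ be a point of the circle.
We orient the edge from $gF$ to $ghF$ if $p\in gJ_0$, and we call it \emph{neutral} if $p$ is a common endpoint of the complementary arcs $gJ_0$ and $ghJ_0$.
The gaps have disjoint closures, so at each vertex all edges but at most one point towards that vertex.
Hence there is a unique vertex, neutral edge or end of $\TT$ towards which all the other edges point.
We call it the \emph{target} of $p$.
It is an edge exactly when $p$ lies in the image of $\AA$.
If it is the vertex $gF$, then $g^{-1}p\in\Lambda$.

\begin{lem}\label{stab}
The stabilizer of $0$ in $\Gamma$ is $\langle\delta\rangle$.
The stabilizer in $\pi$ of a point outside $\AA$ is cyclic.
\end{lem}

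\begin{proof}
An element that fixes a point preserves its target.
So the stabilizer of $0$ lies in $\langle c,h\rangle$, and we have $c^ih^j0=2i+j$.
If the target of a point is a vertex, then its stabilizer in $\pi$ embeds in the stabilizer in $F$ of a point of $\Lambda$, which is cyclic.
If the target is an end, then the signed translation length towards this end embeds the stabilizer in $\Z$.
\end{proof}

Set $I^+=D_{-1}\cup J_0\cup D_0$ and $I^-=D_1\cup J_2\cup D_2$.
Let $M\subset\pi$ be the monoid generated by $a$, $b$ and the elements $h^{-1}wh'$, where $w$ is a possibly empty product of the letters $a^{-1}$ and $b^{-1}$.

\begin{lem}\label{trap}
Every element of $M$ maps $I^+$ into itself, and so moves every point by at most $2$.
Moreover, $e_3(I^+)\subset J_0$.
\end{lem}

\begin{proof}
By \eqref{pp}, $a$ and $b$ map $I^+$ into itself, and $a^{-1}$ and $b^{-1}$ map $I^-$ into itself.
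The element $ab=(u_2u_1)^{-1}$ maps $J_2$ to $J_0$ and $J_{-2}$ to $J_{-4}$.
So it maps $I^+$ into $(-2,-1)=h^{-1}J_0$, and therefore $h'(I^+)\subset J_2\subset I^-$.
Finally, $h^{-1}(I^-)\subset h^{-1}K=J_0\subset I^+$.
Each element of $M$ thus has a fixed point, and it commutes with the translation by $2$.
\end{proof}

\begin{lem}\label{attr}
Each of $e_1,e_2,e_3$ has an attracting fixed point.
\end{lem}

\begin{proof}
The elements $e_1$ and $e_2$ have fixed points by Lemma \ref{trap}.
So they fix the lifts of their attracting points in $\Lambda$.
These points are not endpoints of gaps, hence are still attracting after our modification.

By Lemma \ref{trap}, the intersection of the nested intervals $e_3^kJ_0$, $k\ge0$, is a compact interval $Z$.
The element $e_3=\sigma(ab)^{-1}(ab)$ translates a line of $\TT$ containing the edges from $e_3^kF$ to $e_3^khF$.
Each point of $Z$ orients all these edges forwards, so its target is an end.
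Hence $Z$ misses the dense set $\AA$ and is a single point, which is attracting.
\end{proof}

We define $\CC$ to be the union of the $\Gamma$-orbits of three points given by Lemma \ref{attr}.
We define $V$ to be the set of endpoints of the intervals $J_n$.
We set $\gamma_I=h$ if $I=J_n$ with $n\equiv0\pmod4$.
We set $\gamma_I=u_n^{-1}$ if $I$ is any other $J_n$, or if $I$ is the interior of $D_n$.
By \eqref{pp} we have $\gamma_I(\partial I)\subset V$.

\begin{lem}\label{markov}
Under $E$, every point of $\AA$ reaches $V$, and every point of $\CC$ has a finite forward orbit modulo $2$.
\end{lem}

\begin{proof}
We work on the circle.
On $\Lambda\setminus V$ the map $E$ deletes the first letter of an end.
Suppose that $p$ lies in the gap $wJ_0$.
Then $E$ follows the geodesic of the Cayley tree from $1$ to the line $w\ell$, and makes at most three more moves along this line.
It arrives at a point $w_0^{-1}p\in J_0$, where $w_0\in w\langle c\rangle$ is within distance $3$ of the projection of $1$ to $w\ell$.
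Next it applies $h$.
It follows that the successive visits of the orbit of any point $p$ to $J_0$ are points $g_i^{-1}p$, where the edges from $g_iF$ to $g_ihF$ form the path in $\TT$ from $F$ to the target of $p$.

If $p\in\AA$, then this path is finite and the orbit reaches an endpoint of a gap $wJ_0$.
It then follows the geodesic to $w\ell$ and reaches $V$.

Let $p\in\CC$, and let $y\neq1$ be an element of $\pi$ fixing $p$.
If the target is a vertex, then the orbit reaches a point of $\Lambda$ fixed by a nontrivial element of $F$.
Such an end is eventually periodic.

Suppose that the target is an end.
We have $g_{i+1}=g_ihw$, where $w\in F\setminus\langle c\rangle$ is within distance $3$ of the projection of $\ell$ to $w\ell$, because $1\in\ell$.
This projection is finite.
So $g_{i+1}$ belongs to a finite set that depends only, and equivariantly, on two consecutive edges of the path.
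Since $y$ translates a tail of the path, the $g_i$ lie in finitely many cosets $\langle y\rangle g$.
Hence $g_i^{-1}p$ takes finitely many values and the orbit is eventually periodic.
\end{proof}

For $\gamma\in\Gamma$ we set $\|\gamma\|=\sup_p|\gamma p-p-\epsilon(\gamma)|$.
This function is subadditive, is invariant under inversion and under multiplication by $h$, and descends to $\bar\Gamma$.
The \emph{drift} of a path in $S$ is the largest value of $\|g^{-1}g'\|$, where a lift of the path starts in the tile $gH$ and ends in the tile $g'H$.
It is subadditive under concatenation and bounded on paths of bounded length.

\begin{lem}\label{drift}
A straight segment of $S$ that avoids the branch points and has slope in $(\frac12,2)$ has drift at most $2+\|h'\|$.
\end{lem}

\begin{proof}
Pull back to $H$ the pieces of a lift of the segment.
Each piece has slope in $(\frac12,2)$.
A piece directed upwards leaves $H$ through $\alpha^+$, $\beta^+$ or $\mu^+$, and a piece directed downwards leaves through $\alpha^-$, $\beta^-$ or $\mu^-$.
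The direction changes exactly at the sides $\mu^\pm$.
So $g^{-1}g'$ becomes an element of $M$ after possibly multiplying it by $h^{-1}$ on the left and by $h'$ on the right.
Now apply Lemma \ref{trap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Part (1) follows from the construction and Lemma \ref{stab}.
Since $\langle\delta\rangle\cap\pi=\{1\}$, the sets $\AA$ and $\CC$ are disjoint.
Part (2) then follows from Lemma \ref{stab}, Lemma \ref{attr}, and the fact that $\sigma$ permutes the subgroups $\langle e_i\rangle$.
Part (3) is Lemma \ref{markov}.

For Part (4), represent $g$ by a polygonal loop $\lambda$ avoiding the branch points.
As $n\to\pm\infty$, the directions of the segments of $f^n(\lambda)$ converge to eigenlines of $L$.
So, for all but finitely many $n$, all their slopes lie in $(\frac12,2)$.
By Lemma \ref{drift}, the subpaths of all the loops $f^n(\lambda)$ have uniformly bounded drift.

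Cut $f^n(\lambda)$ into paths of length at most $1$, and join each cutting point to the base point by a shortest path.
This writes $\varphi^n(g)=y_k\cdots y_1$, where the $y_i$ lie in a finite set $Y_0$ independent of $g$ and $n$.
An element $v=y_i\cdots y_1$ is represented by a subpath of $f^n(\lambda)$ together with a path of bounded length.
Likewise $\varphi^{-1}(v)$ is represented by a subpath of $f^{n-1}(\lambda)$ together with a path of bounded length.
So $\|v\|$ and $\|\varphi^{-1}(v)\|$ are bounded independently of $n$ and $i$.
\end{proof}

\section{The hyperbolic mapping tori, the action}\label{Sec5}

The action of Theorem \ref{model} will always be written $gp$, and other actions will be written $g*p$.
A \emph{cocycle} is a map $\kappa:\pi\times\R\to\pi$ with $\kappa(gg',p)=\kappa(g,g'p)\,\kappa(g',p)$.

\begin{defin}
A \emph{transfer} is a pair $(\kappa,*)$, where $\kappa$ is a cocycle and $*$ is an action of $\pi$ on $\R$, such that:
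\begin{itemize}
\item[(T1)] $\kappa(g,p)*p=gp$ for all $g$ and $p$;
\item[(T2)] $\kappa(\pi,p)=\pi$ for all $p$;
\item[(T3)] each $\kappa(g,\cdot)$ is locally constant outside a closed discrete subset of $\R$ contained in $\CC$;
\item[(T4)] each $\kappa(g,\cdot)$ is constant near every fixed point of $g$.
\end{itemize}
\end{defin}

\begin{thm}\label{action}
For every sufficiently large odd integer $m$ there is a transfer such that, for all $g\in\pi$ and $p\in\R$,
\begin{equation}\label{equiv}
\kappa(\sigma(g),p+m)=\varphi(\kappa(g,p))\,,\qquad \varphi(g)*(p+m)=g*p+m\,.
\end{equation}
\end{thm}

We will obtain it by repeating one block periodically.

\begin{defin}
Let $\psi$ be an automorphism of $\pi$.
A \emph{wall} for $\psi$ is a transfer such that, for each $g\in\pi$:
\begin{itemize}
\item[(W1)] $\kappa(g,p)=g$ for $p$ near $-\infty$, and $\kappa(g,p)=\psi(g)$ for $p$ near $+\infty$;
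\item[(W2)] there is a finite set $W\subset\pi$ with $g\in\kappa(W,p)$ for all $p$.
\end{itemize}
\end{defin}

In a wall each $\kappa(g,\cdot)$ takes finitely many values.
By (T1) we have $g*p=gp$ near $-\infty$ and $g*p=\psi^{-1}(g)p$ near $+\infty$.
Note also that, by (T1) and the cocycle identity, the elements $g$ that lie in $\kappa(\pi,p)$ for all $p$ form a subgroup.
So do those that satisfy (W2).
Thus (T2) and (W2) can be checked on generators.

\begin{lem}\label{orbit}
Assume (T1), (T2) and (T3).
Suppose that $y\neq1$ fixes $q\in\CC$ and that $\kappa(y,\cdot)$ is constant near $q$.
Then (T4) holds at all points of the orbit $\pi q$.
\end{lem}

\begin{proof}
Let $\pi_q$ be the stabilizer of $q$.
By (T1) and (T2), the stabilizer of $q$ for the action $*$ is the cyclic group $Z=\kappa(\pi_q,q)$.
Let $\kappa'(g,p)$ be the limit of $\kappa(g,\cdot)$ at $p$ from one fixed side.
This is a cocycle, and it satisfies (T1) by continuity.
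The homomorphisms $\kappa(\cdot,q)$ and $\kappa'(\cdot,q)$ from $\pi_q$ to $Z$ agree on $y$, hence are equal.
For $g\in\pi$, the corresponding homomorphisms at $gq$ are obtained by conjugating them by $\kappa(g,q)$ and $\kappa'(g,q)$.
These two elements differ by an element of the abelian group $Z$, so the results agree.
\end{proof}

Say that a symmetric set $Y\subset\pi$ containing $1$ \emph{presents} $\pi$ if $\pi$ is defined by the generators $Y$ and the relations $yy'=y''$ that hold among them.
A \emph{ball} will mean a ball about $1$, of radius at least $4$, for the generators $a,b,\sigma(a),\sigma(b)$.
A ball is $\sigma$-invariant and presents $\pi$.

\begin{lem}\label{glue}
Let $(\kappa_k,*_k)$ be a family of transfers.
Let $B_k$ be intervals covering $\R$, and let $U_k\supset B_k$ be open intervals.
Let $X$ be a ball containing $e_1,\dots,e_5$, and let $Y$ present $\pi$.
Assume that, for all $x\in X$ and $y\in Y$:
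\begin{itemize}
\item[(a)] $\kappa_k(x,p)$ and $y*_kp$ are the same for all $k$ such that $p\in U_k$;
\item[(b)] $xB_k\subset U_k$ and $y*_kB_k\subset U_k$ for all $k$;
\item[(c)] $\kappa_k(x,p)\in Y$ for all $k$ and $p$.
\end{itemize}
Then the common values in (a) extend to a cocycle $\kappa$ and an action $*$ satisfying (T1) and (T3).
If they also satisfy (T2), then they form a transfer.
\end{lem}

\begin{proof}
By (b), each relation $xx'=x''$ for the cocycle, and each relation $yy'=y''$ for the action, can be tested at a point of $B_k$ within $U_k$, where it holds.
So $\kappa$ and $*$ exist.
By (c), (T1) holds on $X$, and so does (T3), which is local.
Both pass to products.
Finally, each $\pi$-orbit in $\CC$ contains a point fixed by some $e_i$, and $\kappa(e_i,\cdot)$ is constant near it because it agrees there with some $\kappa_k(e_i,\cdot)$.
So (T2) implies (T4) by Lemma \ref{orbit}.
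\end{proof}

\begin{lem}\label{wall}
Every orientation-preserving automorphism of $\pi$ has a wall.
\end{lem}

\begin{proof}
First let $\psi$ be the twist along one of the five curves of our chain, or its inverse.
The curve is non-separating, so $\pi$ is an HNN extension $\langle\pi_0,x\mid xyx^{-1}=y'\rangle$ in which $\psi$ fixes $\pi_0$ and sends $x$ to $xy$.
Here $y$ is conjugate to some $e_i^{\pm1}$, so it fixes a point $q\in\CC$.
For $g\in\pi_0$ set $\kappa(g,p)=g$ and $g*p=gp$.
Set also
\[
\kappa(x,p)=\begin{cases} x&\text{if }p<q\,,\\ xy&\text{if }p\ge q\,,\end{cases}
\qquad
x*p=\begin{cases} xp&\text{if }p\le q\,,\\ xy^{-1}p&\text{if }p\ge q\,.\end{cases}
\]
Since $y$ preserves both sides of $q$, these formulas respect the relation $xy=y'x$.
So they define a cocycle and an action.
Properties (T1), (T3) and (W1) are immediate, and all discontinuities lie in $\pi q$.
The element $x$ equals $\kappa(x,p)$ or $\kappa(xy^{-1},p)$, which gives (W2) and (T2).
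Lemma \ref{orbit} gives (T4).

By Theorem \ref{hum}, it remains to construct a wall for $\psi_1\psi_2$ from walls $(\kappa_1,*_1)$ for $\psi_1$ and $(\kappa',*')$ for $\psi_2$.
For an integer $n$, define a transfer by
\[
\kappa_2(g,p)=\psi_1(\kappa'(g,p-2n))\,,\qquad g*_2p=\psi_1^{-1}(g)*'(p-2n)+2n\,.
\]
By (W2) there is a ball $X$, containing the $e_i$, such that all the sets $\kappa_1(X,p)$ and $\kappa_2(X,p)$ contain $a,b,\sigma(a),\sigma(b)$.
Let $Y$ be a ball containing all these sets.
Let $N$ exceed $\|x\|$ and $\|\psi_1^{-1}(y)\|$ for all $x\in X$ and $y\in Y$.
These choices do not depend on $n$.

Take $B_1=(-\infty,n]$ and $B_2=[n,+\infty)$, and let $U_1,U_2$ be their open $N$-neighborhoods.
If $n$ is large, then on $U_1\cap U_2$ both transfers give the values $\psi_1(x)$ and $\psi_1^{-1}(y)p$.
So (a), (b) and (c) of Lemma \ref{glue} hold.
The resulting pair satisfies (W2) by the choice of $X$, and it satisfies (W1) for $\psi_1\psi_2$.
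\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
Both $\varphi$ and $\sigma$ reverse the orientation, so $\psi=\varphi\sigma$ has a wall $(\kappa_0,*_0)$.
Let $Y_0$ be as in Theorem \ref{model}\,(4).
We choose successively:
\begin{itemize}
\item a ball $X$, containing the $e_i$, such that $Y_0\subset\kappa_0(X,p)$ for all $p$;
\item a ball $Y_1$ containing $X$, $\varphi(X)$ and all the sets $\kappa_0(X,p)$;
\item a number $N$ as in Theorem \ref{model}\,(4), valid for all $g\in Y_1$;
\item a number $R>0$ such that the equalities in (W1) hold for $|p|\ge R$ and $g\in X\cup Y_0\cup\psi^{-1}(Y_0)$.
\end{itemize}
Let $m>6(R+N)$ be odd, and set $Y=\bigcup_{n\in\Z}\varphi^n(Y_1)$.
Each $\varphi^n(Y_1)$ presents $\pi$, and two consecutive ones share a generating set.
So $Y$ presents $\pi$.

Let $v=y_i\cdots y_1$ be a partial product in the expression of an element of $Y$ given by Theorem \ref{model}\,(4).
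We have $\|v\|\le N$ and $\|\psi^{-1}(v)\|=\|\varphi^{-1}(v)\|\le N$.
Induction on $i$ gives
\begin{equation}\label{ends}
v*_0p=vp\ \text{ if }p\le-R-N\,,\qquad v*_0p=\psi^{-1}(v)p\ \text{ if }p\ge R+N\,.
\end{equation}
Let $B_k=[km-\frac m2,km+\frac m2]$, and let $U_k$ be its open $\frac m6$-neighborhood.
Applying \eqref{ends} to the endpoints of $B_0$, we get
\begin{equation}\label{inside}
v*_0B_0\subset U_0\,.
\end{equation}

For $k\in\Z$ set
\[
\kappa_k(g,p)=\varphi^k(\kappa_0(\sigma^k(g),p-km))\,,\qquad g*_kp=\varphi^{-k}(g)*_0(p-km)+km\,.
\]
These are transfers, because the translation $h^m$ conjugates $g$ to $\sigma(g)$.
Let $p\in U_0\cap U_1$, $x\in X$ and $y\in Y$.
By the choice of $R$ and by \eqref{ends},
\[
\kappa_0(x,p)=\varphi\sigma(x)=\kappa_1(x,p)\,,\qquad y*_0p=\sigma\varphi^{-1}(y)\,p=y*_1p\,.
\]
Since $X$ is $\sigma$-invariant and $Y$ is $\varphi$-invariant, the other overlaps follow by translation.
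This is (a) of Lemma \ref{glue}.
Hypothesis (b) follows from \eqref{inside} and from $\|x\|\le N$, and (c) follows from the choice of $Y_1$.
We obtain a pair $(\kappa,*)$, which satisfies \eqref{equiv} by construction.

It remains to prove (T2).
Let $p\in B_0$, and let $y=y_k\cdots y_1\in Y$ be written as above.
By \eqref{inside}, the points $p_i=(y_i\cdots y_1)*_0p$ lie in $U_0$.
Choose $x_i\in X$ with $\kappa_0(x_i,p_{i-1})=y_i$.
Then $x_ip_{i-1}=p_i$ and $\kappa(x_i,p_{i-1})=y_i$, so $\kappa(x_k\cdots x_1,p)=y$.
Thus $Y\subset\kappa(\pi,p)$ for all $p\in B_0$, and by \eqref{equiv} for all $p\in\R$.
Since $Y$ generates $\pi$, (T2) holds.
\end{proof}

\section{The hyperbolic mapping tori, the two conditions}\label{Sec6}

We fix $m$ and $(\kappa,*)$ as in Theorem \ref{action}.
By \eqref{equiv}, the formula $t*p=p+m$ extends $*$ to an action of $G_f$.

\begin{thm}\label{final}
This action of $G_f$ satisfies Condition A and Condition B.
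\end{thm}

With Theorem \ref{crit} this gives the next statement, and Theorem \ref{main} follows by Lemma \ref{hyp}.

\begin{corl}
The group $G_f$ has a finitely generated positive cone.
\end{corl}

Let $\Gamma_m=\pi\rtimes\langle h^m\rangle\subset\Gamma$.
By \eqref{equiv}, the formula $\kappa(h^{jm}g,p)=t^j\kappa(g,p)$ extends $\kappa$ to a cocycle $\Gamma_m\times\R\to G_f$.
We still have $\kappa(\gamma,p)*p=\gamma p$, and $\kappa(\Gamma_m,p)=G_f$.
So $G_f$ and $\Gamma_m$ have the same orbits, and $\kappa(\cdot,p)$ is a homomorphism from the stabilizer of $p$ in $\Gamma_m$ onto its stabilizer in $G_f$.

\begin{prop}\label{condB}
The orbit $G_f*0$ is $\AA$, and Condition B holds.
\end{prop}

\begin{proof}
We have $\epsilon(\delta)=2$ and $m$ is odd.
So $\Gamma=\Gamma_m\langle\delta\rangle$ and $\Gamma_m\cap\langle\delta\rangle=\langle\delta^m\rangle$.
Hence $G_f*0=\AA$, which is dense, and the stabilizer of $0$ in $G_f$ is generated by $d=\kappa(\delta^m,0)$.
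Since $0\notin\CC$, we have $d*p=\delta^mp$ for $p$ close to $0$.
Now apply Theorem \ref{model}\,(1).
\end{proof}

\begin{prop}\label{condA}
Condition A holds.
\end{prop}

\begin{proof}
In the definition of $E$ we replace $h$ by $h^m$.
This does not change $E$ modulo $2$, so Theorem \ref{model}\,(3) remains true, and now every $\gamma_I$ lies in $\Gamma_m$.

Let $q\in\CC$.
By Theorem \ref{model}\,(2) and (T4), the stabilizer of $q$ in $\pi$ for the action $*$ has a generator $g_q$ for which $q$ is attracting.
We have $g_{q+2m}=t^2g_qt^{-2}$.

{\it Step 1: the choice of steps.}
Consider the points $q$ that lie in a component $I$ of $\R\setminus V$ and at which $\kappa(\gamma_I,\cdot)$ is not locally constant.
They belong to $\CC$, and by (T3) and \eqref{equiv} they are finitely many modulo $2m$.
By Theorem \ref{model}\,(3), they lie together with $V$ in a closed discrete set $V_0\subset\AA\cup\CC$ such that $V_0+2=V_0$ and $E(V_0\setminus V)\subset V_0$.

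We may add to $V_0$ finitely many points of $\AA$, with their forward orbits and all the translates of these by $2\Z$.
Since $\AA$ is dense, we can therefore assume that, for every $q\in V_0\cap\CC$, the neighbors $q^-<q<q^+$ of $q$ in $V_0$ lie in $\AA$ and satisfy $q^-<g_q*q^-$ and $g_q*q^+<q^+$.

We take as steps the $G_f$-translates of the pairs of consecutive points of $V_0$ that both lie in $\AA$, and of the pairs
\[
(q^-,q^+)\,,\qquad(q^-,g_q*q^-)\,,\qquad(g_q*q^+,q^+)\,,\qquad q\in V_0\cap\CC\,.
\]
Since $t^2$ is the translation by $2m$, the steps form finitely many orbits.
For every $j\in\Z$, an increasing sequence of steps joins $q^-$ to $g_q^j*q^+$, namely
\begin{equation}\label{cross}
\begin{aligned}
&q^-<g_q*q^-<\dots<g_q^j*q^-<g_q^j*q^+&&\text{if }j\ge0\,,\\
&q^-<q^+<g_q^{-1}*q^+<\dots<g_q^j*q^+&&\text{if }j<0\,.
\end{aligned}
\end{equation}

{\it Step 2: subdivision.}
Set $V_{n+1}=V\cup E^{-1}(V_n)$.
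This is an increasing sequence of closed discrete subsets of $\AA\cup\CC$, and its union contains $\AA$.
Since $\gamma_I(\partial I)\subset V$, the map $E$ sends each component of $\R\setminus V_{n+1}$ onto a component of $\R\setminus V_n$.
So, on each component of $\R\setminus V_n$, the map $E^n$ is given by one element $\gamma\in\Gamma_m$, and its image is a component of $\R\setminus V_0$.
By the choice of $V_0$ and the cocycle identity, $\kappa(\gamma,\cdot)$ is constant on the first component.
Note also that no component has both endpoints in $\CC$.

Any two points of $\AA$ lie in some $V_n$.
So it suffices to join two consecutive points $p<p'$ of $V_n\cap\AA$ by an increasing sequence of steps.

{\it Case 1: $(p,p')$ contains no point of $V_n$.}
The constant value of $\kappa(\gamma,\cdot)$ sends $p,p'$ to consecutive points of $V_0$ lying in $\AA$.
So $(p,p')$ is a step.

{\it Case 2: $(p,p')$ contains a point $r$ of $V_n$.}
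This point is unique and lies in $\CC$.
Its forward orbit avoids $V$, so $E^n$ is given by one element $\gamma$ on all of $(p,p')$.
Set $q=\gamma r\in V_0\cap\CC$.
Let $g$ and $g'$ be the values of $\kappa(\gamma,\cdot)$ on $(p,r)$ and on $(r,p')$.
By continuity,
\[
g*p=q^-\,,\qquad g*r=g'*r=q\,,\qquad g'*p'=q^+\,.
\]
The elements $g$ and $g'$ have the same exponent in $t$.
So $gg'^{-1}$ lies in $\pi$ and fixes $q$, and therefore equals $g_q^j$ for some $j$.
Thus $g$ sends $p$ to $q^-$ and $p'$ to $g_q^j*q^+$.
The image of \eqref{cross} under $g^{-1}$ is the required sequence.
\end{proof}

Proposition \ref{condB} and Proposition \ref{condA} together prove Theorem \ref{final}.

\begin{rem}
The non-orientability enters through Proposition \ref{condB}.
The element $t$ has to correspond to an odd power of the reflection $h$ for $\AA$ to be a single orbit.
Under the orientation subgroup of $G_f$ the set $\AA$ splits into two orbits, and the sequences constructed above use both.
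\end{rem}

\end{document}
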